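\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
 {\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
 {\endinnercustomtheorem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\M{\mathcal{M}}
\def\Htr{H_{\mathrm{tr}}}
\def\Hm{H^0_{\mathbf{m}}}

\begin{document}

\title{Torelli theorems for singular hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an irreducible hypersurface of large degree in $\P^r$, $r\ge3$, with \emph{arbitrary} singularities, is determined by the rational Hodge structure of a nonsingular model, provided it is very general in a family whose codimension is at most a fixed fraction of the dimension of the space of all hypersurfaces. The general member of such a family is also determined by the $0$-th local cohomology of its jacobian ring. The same method gives, in large degree, the generic Torelli theorem for hypersurfaces with any number of nodes in general position.
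\end{abstract}

\maketitle

\section{Introduction}

This paper is about recovering a singular projective hypersurface from two linear invariants: the Hodge structure of a nonsingular model, and the local cohomology of the jacobian ring.

Let $P=\C[X_0,\dots,X_r]$, $r\ge3$, let $f\in P_d$ be an irreducible form, and let $X=V(f)\subset\P^r$, of dimension $n=r-1$. We denote by $J(f)$ the ideal generated by the partials of $f$ and by $R(f)=P/J(f)$ the jacobian ring.

When $X$ is nonsingular, its infinitesimal variation of Hodge structure is given by multiplication in $R(f)$ \cite{Gr,CG}. Donagi \cite{Do} recovered $f$ from this multiplication by means of the symmetrizer lemma, and so proved the generic Torelli theorem for most pairs $(r,d)$. The work of Cox--Green \cite{CoG} and Voisin \cite{Vo} extended it to all but finitely many pairs.

For singular $X$, Sernesi \cite{Se} proposed that the role of $R(f)$ should pass to the local cohomology module
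\[
\Hm(R(f))=J(f)^{sat}/J(f),
\]
and asked how much of the Hodge theory and of the Torelli theorems survives. There are two reconstruction problems:
\begin{itemize}
\item[(a)] \emph{Is $X$ determined by the Hodge structure of a nonsingular model $\widetilde X$?}
\item[(b)] \emph{Is $X$ determined by the $P$-module $\Hm(R(f))$?}
\end{itemize}

Question (a) was raised for nodal hypersurfaces by Wang \cite{Wa}. Infinitesimal versions are known for nodes \cite{Wa,KT} and, under transversality hypotheses, for simple singularities \cite{EM}. The only generic Torelli theorem we know for singular hypersurfaces of large degree with $r\ge3$ is the recent one of Kim and Tenie \cite{KT}, for a single node.

Let $\Htr(X)\subset H^n(\widetilde X,\mathbb Q)$ be the \emph{transcendental part}, i.e.\ the smallest rational sub-Hodge structure whose complexification contains $H^{n,0}(\widetilde X)$. It is a birational invariant, and it is determined by $H^n(\widetilde X,\mathbb Q)$, or by $I\!H^n(X,\mathbb Q)$. Our main result makes no assumption on the nature of the singularities.

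\begin{customtheorem}{\ref{T:main}}
For every $r\ge3$ there are $c>0$ and $d_0$ with the following property. Let $d\ge d_0$, let $B\subset P_d$ be an irreducible variety of irreducible forms with
\[
\operatorname{codim}B\le c\cdot\dim P_d,
\]
and let $f\in B$ be very general. Then every irreducible hypersurface $X'\subset\P^r$ of degree $d$ such that $\Htr(X')\cong\Htr(X)$ as rational Hodge structures is projectively equivalent to $X=V(f)$.
\end{customtheorem}

Here $X'$ need not belong to $B$, and no polarization is used. The theorem applies to every component, obstructed or not, of the locus of hypersurfaces with prescribed isolated singularities of total Tjurina number at most $c\dim P_d$. In large degree it applies to hypersurfaces with assigned multiplicity along a fixed subvariety of codimension at least two in $\P^r$, for instance to surfaces with a double curve. It also applies to special families of nonsingular hypersurfaces, such as Noether--Lefschetz loci satisfying the bound. The conclusion fails for some families of dimension about $2^{-r}\dim P_d$ (Example \ref{Ex:cremona}).

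For nodes in general position no bound is needed. Suppose that $\delta$ general points of $\P^r$ are the singular points of a nodal hypersurface of degree $d$. Such hypersurfaces are dense in one irreducible component $V_{d,\delta}\subset P_d$ of the variety of $\delta$-nodal hypersurfaces.

\begin{customtheorem}{\ref{T:nodal}}
Let $d$ be large in terms of $r$ alone, and let $\delta$ be any number for which $V_{d,\delta}$ is defined. If $f\in V_{d,\delta}$ is very general, $f'\in V_{d,\delta}$, and $\Htr(V(f))\cong\Htr(V(f'))$, then $V(f)$ and $V(f')$ are projectively equivalent.
\end{customtheorem}

Question (b) is posed in \cite[\S6]{Se}. For plane curves it amounts to recovering $X$ from its sheaf of logarithmic vector fields \cite{Se,DS}. For $r\ge3$ Dimca \cite{Di} treats reconstruction from that sheaf, for isolated singularities with total Tjurina number up to the order of $d^{r-1}$. The module $\Hm(R(f))$ is only the first cohomology module of the sheaf. We show that even its annihilator suffices.

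\begin{customtheorem}{\ref{T:lc}}
Let $f$ be a general member of a family as in Theorem \ref{T:main} or Theorem \ref{T:nodal}. Then
\[
\C f=\{g\in P_d:\ J(g)\subset\operatorname{Ann}\Hm(R(f))\}.
\]
In particular, if $g\in P_d$ and $\Hm(R(g))\cong\Hm(R(f))$, then $V(g)=V(f)$.
\end{customtheorem}

Our results are asymptotic in $d$. We have not computed $c$ or $d_0$, and we do not recover the low degree cases of \cite{Do,Vo,KT}.

For arbitrary singularities the Hodge cohomology is not a sum of graded pieces of $R(f)$ (see \cite{DSa,KT}), so the symmetrizer lemma is not available. We show instead that the first component of the infinitesimal variation agrees with the product $P_d\times P_{d-r-1}\to R(f)_{2d-r-1}$ \emph{up to an error of small rank}. We then prove a reconstruction theorem which tolerates such errors. Its main point is that the partially defined operators which are symmetric for this product are, up to small rank, multiplications by rational functions. This recovers the function field of $\P^r$, then its linear structure, and finally $f$.

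In \S\ref{S:lc} we treat reconstruction from the local cohomology. \S\ref{S:dual} contains two substitutes for Macaulay's theorem, and \S\ref{S:hodge} the Hodge theory. The estimates of \S\ref{S:rank} lead to the variational Torelli theorem of \S\ref{S:var}. The theorems above are proved in \S\ref{S:torelli}.

\section{Reconstruction from the local cohomology}\label{S:lc}

Throughout the paper $d$ is large in terms of $r$, and
\[
a=d-r-1,\qquad \sigma=(r+1)(d-2),\qquad m=\lfloor d/(100r)\rfloor .
\]
We write $J=J(f)$, $R=R(f)$ and $\partial_i=\partial/\partial X_i$. We use the following Zariski open condition on $f\in P_d$:
\begin{itemize}
\item[(D)] $f(1,x_1,\dots,x_r)$ is not annihilated by any nonzero linear differential operator of order $\le2$ whose coefficients are polynomials of degree $\le20m$.
\end{itemize}

\begin{lemma}\label{L:D}
The forms not satisfying {\rm(D)} fill a set of dimension at most $\frac13\dim P_d$.
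\end{lemma}

\begin{proof}
A nonzero operator $\mathcal D$ of order $\le2$ acts by $\mathcal Dx^\lambda=\sum_{\kappa\in\mathbb Z^r}b_\kappa(\lambda)x^{\lambda+\kappa}$, where the $b_\kappa$ are polynomials of degree $\le2$. Let $\kappa$ be lexicographically largest with $b_\kappa\ne0$. The leading exponent of a polynomial killed by $\mathcal D$ is a zero of $b_\kappa$, and $b_\kappa$ has at most $2(d+1)^{r-1}$ zeros in $\{0,\dots,d\}^r$. This number therefore bounds the dimension of the space of solutions of degree $\le d$. The operators in (D) depend on $\binom{r+2}2\dim P_{20m}\sim\binom{r+2}2(5r)^{-r}\dim P_d$ parameters, and the lemma follows.
\end{proof}

The next lemma is a version, with variable coefficients, of the recovery of a general form from its gradient ideal in \cite{CG}.

\begin{lemma}\label{L:recover}
Let $f$ be irreducible and satisfy {\rm(D)}.
\begin{itemize}
\item[(i)] The partials of $f$ have no nonzero syzygy with coefficients of degree $\le19m$.
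\item[(ii)] If $g\in P_d$ and $qJ(g)\subset J(f)$ for a nonzero form $q$ of degree $k\le9m$, then $g\in\C f$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $X_0=1$. By Euler's formula, $\sum_{i=0}^rA_i\partial_if$ is the value on $f$ of the operator $d\cdot A_0+\sum_{i\ge1}(A_i-x_iA_0)\partial_i$, which is zero only if all the $A_i$ are. This gives (i).

In (ii) we have in the same way $qg=\mathcal Df$ and $q\,\partial_1g=\mathcal D_1f$, for operators of order $\le1$ with coefficients of degree $\le k+2$. The operator
\[
q\,\partial_1\circ\mathcal D-(\partial_1q)\mathcal D-q\mathcal D_1
\]
kills $f$ and has coefficients of degree $\le2k+2$, so it is zero. Its second order part shows that $\mathcal D$ has order zero. Thus $f$ divides $qg$. Since $f$ is irreducible and $k<d$, it divides $g$.
\end{proof}

\begin{prop}\label{P:lc}
Let $f$ be irreducible and satisfy {\rm(D)}. If $J^{sat}$ contains a nonzero form $q$ of degree $\le9m$, then the only $g\in P_d$ with $J(g)\subset\operatorname{Ann}\Hm(R)$ are the multiples of $f$.
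\end{prop}

\begin{proof}
Such a $g$ satisfies $qJ(g)\subset J$, and Lemma \ref{L:recover}(ii) applies.
\end{proof}

\section{Duality}\label{S:dual}

We need to know that multiplication in $R$ is nearly nondegenerate. For arbitrary singularities we obtain this from the spectral sequence that Sernesi uses in \cite[\S3]{Se} for isolated ones.

\begin{prop}\label{P:dual}
Let $q\in J^{sat}$ be a form of degree $k$, and let $v\in P_j$ with $j+2(r+1)k\le\sigma-d$. If $vP_d\subset J$, then $q^{2r+2}v\in J$.
\end{prop}

\begin{proof}
Let $\mathcal E^\bullet$ be the Koszul complex of sheaves on the partials of $f$, placed in degrees $-r-1,\dots,0$, and write $H^i_*$ for the sum of the cohomology of all twists. The cohomology sheaves of $\mathcal E^\bullet$ are killed by the sheaf $J^\sim$, hence by $q$. By the spectral sequence of these sheaves, each hypercohomology module $\mathbf H^i_*(\mathcal E^\bullet)$ has a filtration with at most $r+1$ quotients, all killed by $q$. So it is killed by $Q=q^{r+1}$.

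The other spectral sequence, $E_1^{s,t}=H^t_*(\mathcal E^s)$, has only the rows $t=0,r$. We have $E_2^{0,0}=R$ and, by Serre duality, $E_2^{-r-1,r}=\bigoplus_iR_{\sigma-i}^\vee$, with the $i$-th summand in degree $i$. The kernel and cokernel of the $P$-linear differential
\[
\mathbf d_{r+1}:\bigoplus\nolimits_iR_{\sigma-i}^\vee\longrightarrow R
\]
are $E_\infty$ terms, so they are killed by $Q$.

Write $Qv=\mathbf d_{r+1}(\lambda)$ in $R$. Then $P_d\lambda$ lies in the kernel, so $P_d\,Q\lambda=0$. Now $Q\lambda$ is a functional on $R_i$, where $i=\sigma-j-2(r+1)k\ge d$, and it vanishes on $P_dR_{i-d}=R_i$. Hence $Q\lambda=0$ and $Q^2v\in J$.
\end{proof}

The analogous statement for nodes is related to the duality of Eisenbud--Ulrich \cite{EU} used in \cite{KT}. We prove it directly.

\begin{prop}\label{P:dualnodes}
Let $X$ be nodal, let $I$ be the ideal of its set of nodes $Z$, and assume that $Z$ imposes independent conditions on $P_{d-1}$. If $v\in P_j$, $j\le3d/2$, and $vI_d\subset J$, then $v\in J$.
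\end{prop}

\begin{proof}
Let $\pi:Y\to\P^r$ be the blow-up of $Z$, with exceptional divisor $D$, and put $\O(j,i)=\pi^*\O(j)\otimes\O(-iD)$, so that $\omega_Y=\O(-r-1,1-r)$. The partials of $f$ are sections of $\O(d-1,1)$ without common zeros, so their Koszul complex is exact. Twist it by $\O(j,0)$. Its terms are sums of the bundles $\mathcal L_i=\O(j-i(d-1),-i)$, $0\le i\le r+1$.

We have $R\pi_*\O(iD)=\O$ for $0\le i\le r-1$. Hence the composite of the coboundary maps is a map
\[
\theta:R_j\longrightarrow H^r(\mathcal L_{r+1})=H^0(\O(\sigma-j,2))^\vee,
\]
and $H^{i-1}(\mathcal L_i)=0$ for $2\le i\le r-1$. Since $r\ge3$ we have $\sigma-j\ge2d$. So $H^{r-1}(\mathcal L_r)$, which is dual to $H^1(\mathcal I_Z(\sigma-j-d+1))$, vanishes too. Therefore $\theta$ is injective.

By functoriality, $\theta(v)(w)=\lambda(vw)$, where $\lambda:H^0(\O(\sigma,2))\to H^r(\omega_Y)$ is the coboundary for the complex twisted by $\O(\sigma,2)$. The functional $\lambda$ kills $(JI)_\sigma$. If $vI_d\subset J$, it follows that $\theta(v)$ kills $I_dI_{\sigma-j-d}$.

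Finally $\operatorname{reg}I\le d$, and $\operatorname{reg}I^2\le2\operatorname{reg}I$ because $\dim P/I\le1$ \cite{Ch,GGP}. Thus $I_dI_{\sigma-j-d}=(I^2)_{\sigma-j}=H^0(\O(\sigma-j,2))$, and $\theta(v)=0$.
\end{proof}

\section{The jacobian ring and Hodge theory}\label{S:hodge}

Let $B\subset P_d$ be an irreducible locally closed subvariety consisting of irreducible forms, and let $\mathcal X\subset\P^r\times B$ be the universal hypersurface. We call $B$ \emph{equiresolved} if it is nonsingular and there is a projective morphism $\mathcal Y\to\P^r\times B$, an isomorphism outside $\mathcal X$, such that $\mathcal Y$ is smooth over $B$, the total transform of $\mathcal X$ has relative simple normal crossings, and the strict transform of $\mathcal X$ gives on each fibre a resolution $\pi:\widetilde X\to X$. By resolution of singularities and generic smoothness, every $B$ has a dense open subset which is equiresolved. In this section we assume that $B$ itself is.

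For $f\in B$ let $T=T_fB\subset P_d$. Let $H\subset P_a$ be the space of \emph{adjoint forms}: those $h$ for which $\omega_h=\operatorname{Res}(h\Omega/f)$ is regular on $\widetilde X$, where $\Omega$ generates $\omega_{\P^r}(r+1)$. Then $H\cong H^{n,0}(\widetilde X)$, and the first component of the infinitesimal variation of Hodge structure is a bilinear map
\[
\mu:T\times H\longrightarrow H^{n-1,1}(\widetilde X).
\]

\begin{lemma}\label{L:small}
Let $\operatorname{codim}B<\dim P_k$, with $k\le d$. Then $\dim P_a/H\le\operatorname{codim}B$, and $J^{sat}$ contains a nonzero form of degree $rk$.
\end{lemma}

\begin{proof}
Let $\Pi:Y\to\P^r$ be the fibre of $\mathcal Y$ over $f$, let $\mathcal J=J^\sim$, and put $\mathfrak b=\Pi_*(\mathcal J\O_Y)\subset\O_{\P^r}$. Locally on $\mathcal Y$ the equation of $\mathcal X$ is a unit times a monomial in relative coordinates. Differentiate it along the lift of $t\in T$ which kills these coordinates. We get $t+\xi(f)\in f\O_Y$ for a local section $\xi$ of $\Pi^*T_{\P^r}$. Hence $T\subset H^0(\mathfrak b(d))$.

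The ideal $H^0_*(\mathfrak b)$ is saturated, so its codimension in $P_j$ is nondecreasing in $j$, and is at most $\operatorname{codim}B$ for $j\le d$. In affine coordinates
\[
\partial_if\cdot\operatorname{Res}(dx_1\wedge\dots\wedge dx_r/f)=\pm\, dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_r
\]
is regular on $\widetilde X$. So $H^0(\mathfrak b(a))\subset H$, which gives the first assertion.

There is also a nonzero $q\in H^0(\mathfrak b(k))$, and $\mathfrak b$ lies in the integral closure $\overline{\mathcal J}$. The Brian\c con--Skoda theorem \cite{BS} says that $\overline{\mathcal J}^{\,r}\subset\mathcal J$ on a manifold of dimension $r$. Thus $q^r\in J^{sat}$.
\end{proof}

By semisimplicity and minimality, a sub-Hodge structure of $\Htr(X)$ with no $(n,0)$ part is zero. We use this in the following substitute for Griffiths' theorem.

\begin{prop}\label{P:ivhs}
Let $f\in B$ be very general. Then $\mu$ takes values in $\Htr(X)^{n-1,1}$, and there is a subspace $E_0$ of this space, with $\dim E_0\le\dim P_a/H$, such that for all $t_i\in T$, $h_i\in H$:
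\begin{itemize}
\item[(i)] if $\sum\mu(t_i,h_i)=0$, then $\sum t_ih_i\in J$;
\item[(ii)] if $\sum t_ih_i\in J$, then $\sum\mu(t_i,h_i)\in E_0$.
\end{itemize}
\end{prop}

\begin{proof}
Since $f$ is very general, $\Htr(X)$ extends near $f$ to a subvariation of Hodge structure. It contains the Hodge bundle $F^n$, and this proves the first assertion.

(i) Consider the sequence $0\to T_{\widetilde X}\to\pi^*T_{\P^r}\to N_\pi\to0$. The Kodaira--Spencer class of $t\in T$ is the coboundary of its characteristic section $s_t\in H^0(N_\pi)$ \cite{Ho}, and the map $N_\pi\to\pi^*\O(d)$ induced by the differential of $f$ sends $s_t$ to $-t$. After tensoring with $\omega_{\widetilde X}$, the coboundary of $s_t\otimes\omega_h$ is $\mu(t,h)$, up to a fixed sign. So, under the hypothesis, $\sum s_{t_i}\otimes\omega_{h_i}$ lifts to
\[
H^0(\pi^*T_{\P^r}\otimes\omega_{\widetilde X})\subset H^0(X,T_{\P^r}(a)|_X).
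\]
Since $r\ge3$ we have $H^1(T_{\P^r}(a-d))=H^1(\Omega^{r-1}_{\P^r})=0$. Hence the lift is the restriction of a vector field $\sum A_k\partial_k$ with $A_k\in P_{a+1}$. Therefore $\sum t_ih_i\equiv-\sum A_k\partial_kf$ modulo $f$, and $f\in J$.

(ii) Let $X^\circ\subset\widetilde X$ be the complement of the exceptional divisors of $Y$. It is an open subset of the nonsingular locus of $X$. The kernel of $H^n(\widetilde X)\to H^n(X^\circ)$ is spanned by Gysin images and has no $(n,0)$ part, so $\Htr(X)$ injects into $H^n(X^\circ)$. Let $\widetilde E$ be the space of classes in $F^{n-1}\Htr(X)_\C$ whose restriction to $X^\circ$ is the class of $\operatorname{Res}(g\Omega/f)$ for some $g\in P_a$. Then $\dim\widetilde E\le\dim P_a$ and $\widetilde E\supset H^{n,0}$. Put $E_0=\widetilde E/H^{n,0}$.

Extend each $h_i$ to a holomorphic family of adjoint forms, with derivative $\dot h_i\in P_a$ along $t_i$. The residue $H^r(\P^r\setminus X)\to H^n(X^\circ)$ is flat, so
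\[
\sum\nabla_{t_i}\omega_{h_i}\Big|_{X^\circ}=\operatorname{Res}\Big(\frac{\sum\dot h_i}{f}\,\Omega-\frac{\sum t_ih_i}{f^2}\,\Omega\Big).
\]
If $\sum t_ih_i=\sum A_k\partial_kf$, then $(\sum t_ih_i)\Omega/f^2$ is cohomologous on $\P^r\setminus X$ to $(\sum\partial_kA_k)\Omega/f$, by the pole reduction formula of \cite{Gr}, which holds for any $f$. Hence $\sum\nabla_{t_i}\omega_{h_i}\in\widetilde E$.
\end{proof}

\section{Linear maps of small rank}\label{S:rank}

From now on the words \emph{bounded} and \emph{small}, and the symbol $O(\cdot)$, refer to constants depending only on $r$. We begin with two elementary facts.

\begin{itemize}
\item[(F1)] Let $m\le l\le d$, let $k\ge0$, and let $\rho$ be small. If a subspace of $P_l$ of codimension $O(\rho d^r)$ embeds in $P_{l-k}$, then $k=O(\rho d)$.
\item[(F2)] For $0\le e\le d$ there is a set $\M_e$ of boundedly many monomials of degree $e$ such that $P_{e+l}=\sum_{M\in\M_e}MP_l$ for all $l\ge m$.
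\end{itemize}
The first follows from $\dim P_l-\dim P_{l-k}\ge\frac k{l+1}\dim P_l$, valid for $k\le l$. For the second, take the monomials whose exponents, with at most one exception, are multiples of $\lfloor m/(r+1)\rfloor$.

\begin{lemma}\label{L:points}
There is an integer $L=L(r)$ such that a general set $Z\subset\P^r$ of $\delta\le\dim P_d/(r+1)$ points, with ideal $I$, satisfies:
\begin{itemize}
\item[(T1)] $Z$ imposes independent conditions on $P_{d-4m}$, and $I_d=\sum_{i=1}^Lg_iP_{3m}$ for some $g_1,\dots,g_L\in I_{d-3m}$.
\end{itemize}
This includes the case $Z=\emptyset$, $I=P$.
\end{lemma}

\begin{proof}
The condition is open, so one example is enough. We use Hartshorne's lifting of monomial ideals \cite{Ha}. Let $k=\lfloor m/r\rfloor$. List the cubes $k\kappa+\{0,\dots,k-1\}^r$, $\kappa\in\mathbb N^r$, by increasing $|\kappa|$, and the points of each cube lexicographically. Let $S\subset\mathbb N^r$ consist of the first $\delta$ points, and put $Z=\{(1:s):s\in S\}$.

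The set $S$ is stable under decreasing coordinates. As $\delta\le\dim P_{d-5m}$, it meets only cubes with $k|\kappa|\le d-5m$, so $|s|\le d-4m$ on $S$. It is a union of boundedly many boxes, so $\mathbb N^r\setminus S$ has boundedly many minimal elements $\lambda$, all with $|\lambda|\le d-3m$. The forms
\[
G_\lambda=\prod_{i=1}^r\ \prod_{0\le j<\lambda_i}(X_i-jX_0)
\]
vanish on $Z$. In the chart $X_0=1$ their leading terms $x^\lambda$ generate an ideal of colength $\delta$. Hence they are a Gr\"obner basis, the $G_\lambda$ generate $I$, and the $x^s$, $s\in S$, are a basis of the functions on $Z$. By (F2) we may take for the $g_i$ the products $MG_\lambda$ with $M\in\M_{d-3m-|\lambda|}$.
\end{proof}

\begin{definition}
Let $f$ be irreducible and satisfy (D), and let $I\supset J(f)$ be the ideal of a finite, possibly empty, set $Z$. The pair $(f,I)$ is \emph{$\varepsilon$-tame} if it satisfies (T1) and
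\begin{itemize}
\item[(T2)] there is a nonzero form $Q$ of degree $\le\varepsilon d$ such that $Qv\in J$ for every form $v$ of degree $\le3d/2$ with $vI_d\subset J$.
\end{itemize}
\end{definition}

In the rest of this section and in the next, $\varepsilon>0$ is small and $d\ge1/\varepsilon$. A number is \emph{negligible} if it is $O(\varepsilon d^r)$; for example, $d^{r-1}$ is negligible. A property holds for \emph{almost all} elements of a vector space if it holds on a linear subspace of negligible codimension.

Fix an $\varepsilon$-tame pair $(f,I)$ and an integer $b$ with $d-2m\le b\le d$. The \emph{rank of a form $w$ on $I_b$} is the rank of the multiplication map $w:I_b\to R$. If $G\subset I_b$ and $E$ are subspaces with $wG\subset J+E$, this rank is at most $\dim I_b/G+\dim E$.

\begin{lemma}\label{L:denom}
Let $\rho\ge\varepsilon$ be small and $j\le d+2m$. Let $W\subset P_j$ be a subspace whose elements all have rank $\le\rho d^r$ on $I_b$. Then $qW\subset J$ for a nonzero form $q$ of degree $O(\rho d)$.
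\end{lemma}

\begin{proof}
Put $l=b-d+3m$, so $m\le l\le3m$. For $w\in W$ the subspace
\[
G_w=\{p\in P_l:\ wpg_i\in J\text{ for }i=1,\dots,L\}
\]
has codimension at most $L\rho d^r$. So any two of these subspaces meet nontrivially. For $0\ne p\in G_w$ we have $wpI_d\subset J$, and (T2) gives $Qwp=\sum A_i\partial_if$ with $\deg A_i\le6m+1$.

By Lemma \ref{L:recover}(i), the vector of rational functions $\xi_w=(A_i/p)_i$ depends only on $w$. It is linear in $w$, as one sees by taking $p\in G_w\cap G_{w'}$. Let $q_0$ be the least common denominator of all the $\xi_w$. It is the denominator of $\xi_w$ for general $w$, and for such $w$ it divides every element of $G_w$. By (F1), $\deg q_0=O(\rho d)$. Take $q=q_0Q$.
\end{proof}

The next lemma improves an error $\rho$ to $\rho^r$. This will keep errors from accumulating.

\begin{lemma}\label{L:contract}
Let $\rho\ge\varepsilon$ be small, $j\le d$, $1\le e\le m$ and $p_1,p_2,p_3\in P_e$. Let $y_1,y_2,y_3:S\to P_j$ be linear maps and put $D_{ik}=p_ky_i-p_iy_k$. Assume that all values of the $D_{ik}$ have rank $\le\rho d^r$ on $I_b$. If $p_1,p_2,p_3$ is a regular sequence, or if $e=O(\rho d)$, then $D_{12}$ has rank $O(\rho^rd^r)$.
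\end{lemma}

\begin{proof}
Apply Lemma \ref{L:denom} to the sum of the three images. We get $q\ne0$ of degree $l=O(\rho d)$ such that $qD_{ik}(s)=\xi_{ik}(f)$ for each $s\in S$, where the $\xi_{ik}$ are vector fields with coefficients of degree $j-d+e+l+1\le e+l+1$. So $D_{12}$ has rank at most $(r+1)\dim P_{e+l+1}$. This settles the case $e=O(\rho d)$.

We have $p_3D_{12}+p_1D_{23}+p_2D_{31}=0$. By Lemma \ref{L:recover}(i) the $\xi_{ik}$ satisfy the same relation. If the $p_i$ are a regular sequence, the coefficients of $\xi_{12}$ therefore lie in $(p_1,p_2)$. So the rank of $D_{12}$ is at most $2(r+1)\dim P_{l+1}=O(\rho^rd^r)$.
\end{proof}

The last lemma does not involve $f$. Its proof uses an observation of Flanders \cite{Fl}: if $A_0$ has maximal rank in a linear space of linear maps, then every $A$ in that space sends $\ker A_0$ into $\operatorname{im}A_0$. Indeed, otherwise $A_0+tA$ would have larger rank for general $t$.

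\begin{lemma}\label{L:rigid}
Let $2m\le l\le d$ and let $\Phi:P_l\to P_j$ be linear. Assume that the maps
\[
s\longmapsto q\Phi(ps)-p\Phi(qs),\qquad s\in P_{l-e},
\]
have negligible rank, uniformly for $e\le m$ and $p,q\in P_e$. Then there is a unique rational function $u$ such that $\Phi(s)=us$ for almost all $s$. Its denominator has degree $O(\varepsilon d)$.
\end{lemma}

\begin{proof}
For $p\in P_e$, $e\le l$, put $\Delta_p(s)=\Phi(ps)-p\,\Phi(X_0^es)/X_0^e$. This is linear in $p$, and
\begin{equation}\label{E:leibniz}
\Delta_{pp'}(s)=\Delta_p(p's)+\frac p{X_0^e}\,\Delta_{p'}(X_0^es).
\end{equation}
So $\operatorname{rk}\Delta_{pp'}\le\operatorname{rk}\Delta_p+\operatorname{rk}\Delta_{p'}$. By (F2), every form of degree $\le l$ is a sum of boundedly many products of boundedly many forms of degree $\le m$. Hence all the $\Delta_p$ have negligible rank.

Write $l=l_1+l_2$ with $l_1,l_2\ge m$. Put $\Phi_1(s)=\Phi(X_0^{l_2}s)/X_0^{l_2}$ on $P_{l_1}$, and define $\Phi_2$ on $P_{l_2}$ likewise. Apply Flanders' observation to the $\Delta_p$ with $p\in P_{l_2}$, and to those with $p\in P_{l_1}$. We get subspaces $S_i\subset P_{l_i}$ of negligible codimension, and spaces of rational functions $E_i$ of negligible dimension, such that
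\begin{align}
\Phi(s_1s_2)-s_2\Phi_1(s_1)&\in E_1\qquad(s_1\in S_1,\ s_2\in P_{l_2}),\label{E:fl}\\
\Phi(s_1s_2)-s_1\Phi_2(s_2)&\in E_2\qquad(s_1\in P_{l_1},\ s_2\in S_2).\notag
\end{align}
So the bilinear map $s_2\Phi_1(s_1)-s_1\Phi_2(s_2)$ sends $S_1\times S_2$ into $E_1+E_2$. Given nonzero $s_1,s_1'\in S_1$, there is a nonzero $s_2\in S_2$ such that it vanishes at both $(s_1,s_2)$ and $(s_1',s_2)$, because $\dim S_2>2\dim(E_1+E_2)$. Hence $u=\Phi_1(s_1)/s_1$ does not depend on $s_1\in S_1$.

By \eqref{E:fl}, $\Phi-u$ has negligible rank on $s_2P_{l_1}$ for every $s_2$. By (F2) it has negligible rank on $P_l$. Uniqueness is clear. The denominator of $u$ divides almost all elements of $P_l$, so (F1) bounds its degree.
\end{proof}

\section{A variational Torelli theorem}\label{S:var}

\begin{theorem}\label{T:var}
Let $\varepsilon>0$ be small and $d\ge1/\varepsilon$. Let $(f,I)$ and $(f',I')$ be $\varepsilon$-tame pairs of degree $d$ whose sets $Z,Z'$ have the same cardinality. Let $T\subset I_d$ and $H\subset P_a$ be subspaces of codimension $\le\varepsilon d^r$, and $E\subset P_{d+a}$ a subspace of dimension $\le\varepsilon d^r$. Suppose that there are injective linear maps $\alpha:T\to I'_d$ and $\beta:H\to P_a$ such that, for $t_i\in T$ and $h_i\in H$,
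\begin{equation}\label{E:star}
\sum t_ih_i\in J(f)\quad\Longrightarrow\quad\sum\alpha(t_i)\beta(h_i)\in J(f')+E.
\end{equation}
Then $V(f)$ and $V(f')$ are projectively equivalent.
\end{theorem}

\begin{proof}
Write $J'=J(f')$. Lemmas \ref{L:denom} and \ref{L:contract} will always be applied to $(f',I')$. Of $(f,I)$ we use only (T1) and $J\subset I$. By (T1),
\[
\dim I_j=\dim I'_j=\dim P_j-|Z|\qquad(j\ge d-4m).
\]
Extend $\alpha$ and $\beta$ arbitrarily to isomorphisms $I_d\to I'_d$ and $P_a\to P_a$. Let $p,q\in P_e$. Since $(ps)(qg)=(qs)(pg)$, condition \eqref{E:star} gives
\begin{equation}\label{E:sym}
\alpha(ps)\beta(qg)-\alpha(qs)\beta(pg)\in J'+E\qquad\text{if }ps,qs\in T,\ \ pg,qg\in H.
\end{equation}

\medskip
\emph{Step 1: a rational map of $\P^r$.} Fix $i\ge1$ and choose a linear map $\Phi:P_a\to P_a$ with $\Phi(\beta(X_0g))=\beta(X_ig)$ for all $g\in P_{a-1}$. Take $p=X_0$, $q=X_i$ in \eqref{E:sym}. The elements $t=\alpha(X_0s)$ and $h=\beta(X_0g)$ which occur there fill subspaces $T_*\subset I'_d$ and $H_*\subset P_a$ of negligible codimension. With $t^\dagger=\alpha(X_is)$ we have
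\[
t\,\Phi(h)-t^\dagger h\in J'+E\qquad(t\in T_*,\ h\in H_*).
\]
Now let $1\le e\le m$ and $p,q\in P_e$. If $pz,qz\in H_*$, it follows that
\[
T_*\cdot\big(q\Phi(pz)-p\Phi(qz)\big)\subset J'+pE+qE.
\]
So $q\Phi(pz)-p\Phi(qz)$ has negligible rank on $I'_d$.

Apply Lemma \ref{L:contract} to general $p_1,p_2,p_3\in P_e$, with $S=\{z:p_1z,p_2z,p_3z\in H_*\}$ and $y_k(z)=\Phi(p_kz)$. We find that $z\mapsto q\Phi(pz)-p\Phi(qz)$ has negligible rank on $P_{a-e}$ for general $p,q$, hence for all $p,q$ by semicontinuity. Lemma \ref{L:rigid} gives a rational function $u_i$, homogeneous of degree zero, such that $\beta(X_ig)=u_i\beta(X_0g)$ for almost all $g$.

Write $(1:u_1:\dots:u_r)=(\phi_0:\dots:\phi_r)$, where the $\phi_i$ are forms of degree $\nu$ with no common factor. For any form $p$ put $\tilde p=p(\phi_0,\dots,\phi_r)$. For almost all $g\in P_{a-1}$ we have
\begin{equation}\label{E:linear}
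\beta(pg)=\tilde p\,\beta(X_0g)/\phi_0\qquad\text{for all }p\in P_1.
\end{equation}
As $\beta$ is injective, the $\phi_i$ are linearly independent. In particular $\nu\ge1$.

\medskip
\emph{Step 2: the map is linear.} For $1\le e\le m$ and $p,q\in P_e$ define
\begin{align*}
D^\alpha_{p,q}(s)&=\tilde q\,\alpha(ps)-\tilde p\,\alpha(qs),& s&\in I_{d-e},\\
D^\beta_{p,q}(g)&=\tilde q\,\beta(pg)-\tilde p\,\beta(qg),& g&\in P_{a-e}.
\end{align*}
Let $\rho_ed^r$ be the largest rank of the $D^\beta_{p,q}$. By \eqref{E:linear}, $\rho_1=O(\varepsilon)$. The maps $\Delta_p=D^\beta_{p,X_0^e}/\phi_0^e$ are linear in $p$ and satisfy \eqref{E:leibniz} with $\tilde p/\phi_0^e$ in place of $p/X_0^e$. Moreover $D^\beta_{p,q}=\tilde q\Delta_p-\tilde p\Delta_q$. Since $P_{e+1}=\sum X_iP_e$, we obtain
\begin{equation}\label{E:growth}
\rho_{e+1}\le2(r+1)(\rho_e+\rho_1).
\end{equation}

\emph{Claim.} There are constants $c_1>0$ and $C\ge1$ such that, if $\rho=\max(\rho_e,\varepsilon)\le c_1$, then $(\nu-1)e\le C\rho d$, and all the maps $D^\alpha_{p,q}$, $D^\beta_{p,q}$ with $p,q\in P_e$ have rank at most $C(\rho^r+\varepsilon)d^r$.

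Assume the claim. We may suppose that $\rho_1\le C\varepsilon$ and $Cc_1^{r-1}\le1/2$. Then $\rho\le c_1$ implies $\rho\le\rho/2+C\varepsilon$, so $\rho_e\le2C\varepsilon$. By \eqref{E:growth} this gives $\rho_{e+1}\le6(r+1)C\varepsilon\le c_1$, since $\varepsilon$ is small. By induction $\rho_e\le2C\varepsilon$ for all $e\le m$. The claim for $e=m$ gives $(\nu-1)m=O(\varepsilon d)$, so $\nu=1$. It also shows that all the $D^\alpha_{p,q}$ and $D^\beta_{p,q}$ have negligible rank.

\emph{Proof of the claim.} Take general $p_1,p_2,p_3\in P_e$. The linear system $\{\tilde p:p\in P_e\}$ contains the $\phi_i^e$ and so has no fixed component. Hence the $\tilde p_i$ are pairwise coprime.

Let $G\subset P_{a-e}$ be the space of those $g$ killed by the $D^\beta_{p_i,p_k}$ and such that all $p_ig\in H$. Its codimension is $O(\rho d^r)$. For $g\in G$ we have $\beta(p_ig)=\tilde p_i\bar g$, with $\bar g\in P_{a-\nu e}$ independent of $i$, and $g\mapsto\bar g$ is injective. So the $\bar g$ fill a subspace of codimension $O(\rho d^r)$ of $P_{a-\nu e}$, and $(\nu-1)e=O(\rho d)$ by (F1). There are now two possibilities:
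\begin{itemize}
\item $\nu=1$, and the $\tilde p_i$ are a regular sequence;
\item $\nu\ge2$, and the $\tilde p_i$ have degree $\nu e=O(\rho d)$.
\end{itemize}
In both cases $\nu e\le m$ if $c_1$ is small, and the $\tilde p_i$ are allowed in Lemma \ref{L:contract}.

If $s\in I_{d-e}$ and all $p_is\in T$, then \eqref{E:sym} gives $D^\alpha_{p_i,p_k}(s)\,\bar g\in J'+E$ for $g\in G$. So $D^\alpha_{p_i,p_k}(s)$ has rank $O(\rho d^r)$ on $I'_{a-\nu e}$. By Lemma \ref{L:contract}, $D^\alpha_{p_1,p_2}$ has rank $O(\rho^rd^r)$ on the space of these $s$, whose codimension is at most $3\varepsilon d^r$. By semicontinuity we get the required bound for all $D^\alpha_{p,q}$.

We now exchange the roles of $\alpha$ and $\beta$. By the bound just proved, there is a subspace $S\subset I_{d-e}$ of codimension $O(\rho d^r)$ on which $p_is\in T$ and $\alpha(p_is)=\tilde p_i\bar s$. The map $s\mapsto\bar s$ embeds $S$ in $N=(I':\tilde p_1)_{d-\nu e}$, a space containing $I'_{d-\nu e}$. We have
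\[
\dim N\le\dim I_{d-e}+O(\rho d^r).
\]
Indeed, if $\nu=1$ then $\tilde p_1$ vanishes at no point of $Z'$, so $N=I'_{d-e}$. If $\nu\ge2$ then $\dim N\le\dim I'_d=\dim I_{d-e}+O(ed^{r-1})$, and $e=O(\rho d)$. Therefore the $\bar s$ include a subspace of codimension $O(\rho d^r)$ of $I'_{d-\nu e}$.

If all $p_ig\in H$, then \eqref{E:sym} gives $\bar s\,D^\beta_{p_i,p_k}(g)\in J'+E$ for $s\in S$. So $D^\beta_{p_i,p_k}(g)$ has rank $O(\rho d^r)$ on $I'_{d-\nu e}$. Lemma \ref{L:contract} and semicontinuity give the bound for all $D^\beta_{p,q}$. The claim is proved.

\medskip
\emph{Step 3: $\alpha$ and $\beta$ are multiplications.} We now know that $p\mapsto\tilde p$ is a linear change of coordinates. Transport $f,I,T,H$ and the sources of $\alpha,\beta$ by it. We may then assume $\tilde p=p$, and we must show that $f\in\C f'$.

By Step 2 and Lemma \ref{L:rigid}, there is a rational function $v$ with $\beta(h)=vh$ on a subspace $H_0\subset H$ of negligible codimension in $P_a$.

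For $g\in I_{d-3m}$ the same lemma applies to the map $z\mapsto\alpha(gz)$ on $P_{3m}$. It gives a rational function $u_g$ with $\alpha(gz)=u_gz$ for almost all $z$, and $u_g$ is linear in $g$ by uniqueness. Suppose that $\sum X_ig^{(i)}=0$, with $g^{(i)}\in I_{d-3m}$. For almost all $z\in P_{3m-1}$ we have
\[
0=\sum\alpha(g^{(i)}X_iz)=z\sum X_iu_{g^{(i)}},
\]
so $\sum X_iu_{g^{(i)}}=0$. By (T1), $\operatorname{reg}I\le d-3m$, so the truncation $I_{\ge d-3m}$ has a linear resolution \cite{EG}. Hence $g\mapsto u_g$ extends to a $P$-linear map from this ideal to the fraction field of $P$. Such a map is multiplication by a rational function $u$. Since $I_d=\sum_{i=1}^Lg_iP_{3m}$, we have $\alpha(t)=ut$ on a subspace $T_0\subset T$ of negligible codimension in $I_d$.

Both $u$ and $v$ are nonzero and homogeneous of degree zero. The denominators of $v$ and of each $u_g=ug$ have degree $O(\varepsilon d)$. The system $I_{d-3m}$ has no fixed component, so we can choose $g$ prime to the denominator of $u$. It follows that $uv=w_1/w_2$, with $w_1,w_2$ nonzero forms of degree $O(\varepsilon d)\le m$.

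\medskip
\emph{Step 4: the gradient ideals.} By (F2), $I_{d+m}=I_{d-m}P_{2m}=\sum_{M\in\M_m}MI_d$. So $\sum_MMT_0$ has negligible codimension in $I_{d+m}$. Since the partials of $f$ lie in $I$, there is a nonzero $p\in P_{m+1}$ such that
\[
p\,\partial_if=\sum\nolimits_MMt_{iM},\qquad t_{iM}\in T_0,\quad i=0,\dots,r.
\]
For almost all $g\in P_{a-m}$ all the $Mg$ lie in $H_0$. Applying \eqref{E:star} to $\sum_Mt_{iM}\cdot Mg\in J$, we get
\[
(w_1p\,\partial_if)\,g\in J'+w_2E.
\]
So the forms $w_1p\,\partial_if$, and their linear combinations, have negligible rank on $I'_{a-m}$. By Lemma \ref{L:denom}, $qw_1p\,J\subset J'$ for a nonzero form $q$ of degree $\le m$. Lemma \ref{L:recover}(ii), applied to $f'$, gives $f\in\C f'$.
\end{proof}

\section{Torelli theorems}\label{S:torelli}

The passage from variational to generic Torelli follows \cite{Do,CDT} and \cite[\S1.1]{Vo}. We give it in detail because $X'$ may move in a different family. We keep the notation of \S\ref{S:hodge}, with primes for a second family, and we put $K=\{t\in T:\mu(t,\cdot)=0\}$.

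\begin{lemma}\label{L:reduce}
Let $W\subset P_d$ be a $\mathrm{GL}(r+1)$-stable constructible set of irreducible forms, and let $B\subset W$ be an irreducible variety. Then either the very general $f\in B$ is determined in $W$, up to projective equivalence, by $\Htr$, or the following holds.

After shrinking $B$, there are an equiresolved $B'\subset W$ with $\mathrm{GL}(r+1)$-stable closure, and projectively inequivalent $f\in B$, $f'\in B'$, each very general in its family, such that:
\begin{itemize}
\item[(i)] $\dim T/K=\dim T'/K'$;
\item[(ii)] for a complement $T_1$ of $K$ in $T$, there are an injection $\alpha:T_1\to T'$, an isomorphism $\beta:H\to H'$ and a subspace $E\subset P_{d+a}$ with $\dim E\le\dim P_a/H$, which satisfy \eqref{E:star}.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\Htr(X)\cong\Htr(X')$ if and only if some morphism of Hodge structures $\gamma:H^n(\widetilde X,\mathbb Q)\to H^n(\widetilde X',\mathbb Q)$ is an isomorphism on the $(n,0)$ parts. Such a $\gamma$ is injective on $\Htr(X)$. Partition $W$ into finitely many equiresolved varieties. By the algebraicity of loci of Hodge classes \cite{CDK}, the pairs in $W\times W$ admitting such a $\gamma$ form a countable union of constructible sets. This remains true after removing the constructible set of equivalent pairs.

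If the first alternative fails, there is therefore an irreducible constructible set $\Gamma\subset B\times W$ of inequivalent pairs with isomorphic $\Htr$ which dominates $B$. Saturate $\Gamma$ under the action of $\mathrm{GL}(r+1)$ on the second factor, and let $B'$ be its image in that factor. After shrinking, $B$ and $B'$ are equiresolved and $\Gamma$ is smooth over both. By Baire's theorem, one flat $\gamma$ works on some ball of $\Gamma$. Take $(f,f')$ very general in this ball, and let $\beta$ be induced by $\gamma$. Then
\[
\mu'(t',\beta h)=\gamma\mu(t,h)\qquad\text{for }(t,t')\in T_{(f,f')}\Gamma,\ h\in H.
\]
Since $\gamma$ is injective on the values of $\mu$, we have $t\in K$ if and only if $t'\in K'$. This gives (i). It also shows that any linear map $\alpha:T_1\to T'$ whose graph lies in $T_{(f,f')}\Gamma$ is injective.

By Proposition \ref{P:ivhs}(i), the rule $\mu'(t',h')\mapsto t'h'$ defines a linear map from the span $U$ of the values of $\mu'$ to $R(f')_{d+a}$. Let $E$ be a lift to $P_{d+a}$ of the image of $U\cap\gamma E_0$. Then \eqref{E:star} follows from Proposition \ref{P:ivhs}(ii).
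\end{proof}

\begin{theorem}\label{T:main}
For every $r\ge3$ there are $c>0$ and $d_0$ with the following property. Let $d\ge d_0$, let $B\subset P_d$ be an irreducible variety of irreducible forms with $\operatorname{codim}B\le c\dim P_d$, and let $f\in B$ be very general. Then every irreducible hypersurface $X'$ of degree $d$ with $\Htr(X')\cong\Htr(V(f))$ is projectively equivalent to $V(f)$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:D}, Lemma \ref{L:small} and Proposition \ref{P:dual}, for every small $\eta>0$ there is $c(\eta)\in(0,\eta]$ with the following property. For $d$ large, if $f$ is general in a family of irreducible forms of codimension $\le c(\eta)d^r$, then $(f,P)$ is $\eta$-tame and $\dim P_a/H\le\eta d^r$.

Fix $\varepsilon$ as in Theorem \ref{T:var}. Let $\eta\le\varepsilon$, to be chosen below, and put $c=c(\eta)$. Note that $\dim P_d\le d^r$ for $d$ large. Suppose that the theorem fails for $B$, and apply Lemma \ref{L:reduce} with $W$ the set of all irreducible forms.

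By Proposition \ref{P:ivhs}(i), $KH\subset J$. So every element of $K$ has rank $\le\eta d^r$ on $P_a$. Lemma \ref{L:denom} gives $qK\subset J$ with $\deg q=O(\eta d)$, hence $\dim K=O(\eta^rd^r)$. Therefore $T_1$ has codimension $O(\eta d^r)$ in $P_d$, and so does $B'$, by Lemma \ref{L:reduce}(i).

Choose $\eta$ so small that these codimensions are at most $c(\varepsilon)d^r$. Then $(f,P)$ and $(f',P)$ are both $\varepsilon$-tame, and Theorem \ref{T:var} applies to the data of Lemma \ref{L:reduce}(ii). So $f$ and $f'$ are equivalent, a contradiction.
\end{proof}

\begin{remark}
The proof of Lemma \ref{L:reduce} shows that the irreducible forms which are not determined by $\Htr$ form a countable union of locally closed irreducible subvarieties of $P_d$. By the theorem, each of these has codimension greater than $c\dim P_d$.
\end{remark}

\begin{theorem}\label{T:nodal}
Let $d$ be large in terms of $r$, and let $\delta$ be any number for which $V_{d,\delta}$ is defined. A very general $f\in V_{d,\delta}$ is determined in $V_{d,\delta}$, up to projective equivalence, by $\Htr(V(f))$.
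\end{theorem}

\begin{proof}
By the Alexander--Hirschowitz theorem \cite{AH}, for $d\ge5$ a nonzero form of degree $d$ can be singular at $\delta$ general points only if $(r+1)\delta<\dim P_d$. Let $f\in V_{d,\delta}$ be general and let $I$ be the ideal of its nodes. Lemma \ref{L:points} gives (T1). In particular the nodes impose independent conditions on $P_d$, so $V_{d,\delta}$ is nonsingular at $f$ with tangent space $T=I_d$, of dimension $\ge\frac34\dim P_d$. By Lemma \ref{L:D} and Proposition \ref{P:dualnodes}, the pair $(f,I)$ is $\varepsilon$-tame, with $Q=1$. Nodes impose no adjoint conditions in dimension $n\ge2$, so $H=P_a$ for every member of $V_{d,\delta}$.

Suppose that the theorem fails, and apply Lemma \ref{L:reduce} with $B=W=V_{d,\delta}$. We have $KP_a\subset J$, so $K\subset J_d$ by (T2), and $\dim K\le(r+1)^2$. Hence $\dim B'\ge\dim B-(r+1)^2$, and $f'$ satisfies (D). By Lemma \ref{L:recover}(i), the tangent space $J(f')_d$ to the orbit of $f'$ has dimension $(r+1)^2$. It lies in $T'$, hence in $K'$ by Proposition \ref{P:ivhs}(ii), where now $E_0=0$.

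Lemma \ref{L:reduce}(i) then gives $\dim B'\ge\dim B$. So $f'$ is general in $V_{d,\delta}$, the pair $(f',I')$ is $\varepsilon$-tame, and $T'=I'_d$. Theorem \ref{T:var} shows that $f$ and $f'$ are equivalent, a contradiction.
\end{proof}

\begin{theorem}\label{T:lc}
Let $f$ be a general member of a family as in Theorem \ref{T:main} or Theorem \ref{T:nodal}. Then $\C f=\{g\in P_d:J(g)\subset\operatorname{Ann}\Hm(R(f))\}$. In particular the $P$-module $\Hm(R(f))$ determines $V(f)$ among all hypersurfaces of degree $d$.
\end{theorem}

\begin{proof}
In the first case, $c$ being small, Lemmas \ref{L:D} and \ref{L:small} verify the hypotheses of Proposition \ref{P:lc}. In the second case $J^{sat}=I$. If $J(g)I\subset J$, then $J(g)\subset J$ by Proposition \ref{P:dualnodes}, and Lemma \ref{L:recover}(ii) applies with $q=1$. The last assertion holds because $J(g)$ annihilates $\Hm(R(g))$.
\end{proof}

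\begin{example}\label{Ex:cremona}
\emph{A large family where Theorem \ref{T:main} fails.} Let $d=2e$ be large and consider the quadratic involution
\[
\psi=(X_1^2+\dots+X_r^2:X_0X_1:\dots:X_0X_r).
\]
The forms $g\circ\psi$, with $g\in P_e$ general, are irreducible and fill a family of dimension $\dim P_e\sim2^{-r}\dim P_d$. For general $A\in\mathrm{GL}(r+1)$, both $V(g\circ\psi)$ and $V(g\circ A\circ\psi)$ are birational to $V(g)$, so they have the same $\Htr$.

Suppose that a projectivity $A'$ carries the first to the second. Then $A\psi A'\psi$ is a Cremona transformation of degree $\le4$ inducing a birational automorphism of $V(g)$. This automorphism is trivial, because $V(g)$ is a general hypersurface with ample canonical bundle. As $e>5$, the transformation itself is the identity. So $A$ preserves the base locus of $\psi$, which is false for general $A$. Hence the constant of Theorem \ref{T:main} satisfies $c\le1-2^{-r}$. We do not know its best value.
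\end{example}

\end{document}
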